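\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mean values and the minimal surface system]{A mean value property for the minimal surface system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that flat viscosity solutions of the minimal surface system satisfy the mean value property up to a superlinear error. This gives an elementary proof of Savin's version of Allard's theorem, with no Harnack inequality and no compactness argument.
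\end{abstract}

\maketitle

\section{Introduction}

A minimal submanifold which lies close to a plane and covers it once is regular, because it is almost the graph of a harmonic map. For stationary varifolds this is Allard's theorem \cite{A}, and the approximation comes from the first variation of area. Savin \cite{S2} discovered that for continuous graphs the maximum principle alone is enough, in any codimension. The purpose of this note is to give a short proof of his result.

The graph $\Gamma\subset\R^{n+m}$ of a $C^2$ map $u:\Om\subset\R^n\to\R^m$ is minimal when
\be\label{MS}
g^{ij}(Du)\,u_{ij}=0,\qquad (g^{ij}):=(I+Du^TDu)^{-1}.
\ee
For a function $H$ on $\R^{n+m}$ and an $n$-dimensional subspace $L$, let $\triangle_LH$ be the trace of $D^2H$ over $L$. On a minimal graph the intrinsic Laplacian of $H$ equals $\triangle_LH$, with $L$ the tangent plane. This leads to the following notion.

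\begin{defn}[\cite{S2}]
A function $H\in C^2(U)$, with $U\subset\R^{n+m}$ open, is a {\it comparison function} if $\triangle_LH(X)>0$ for all $X\in U$ and all $n$-dimensional subspaces $L\perp\nabla H(X)$. A continuous map $u:\Om\to\R^m$ is a {\it viscosity solution} of \eqref{MS} if its graph $\Gamma$ does not touch any level set $\{H=c\}$ of a comparison function from the side $\{H\le c\}$, that is, if $H|_\Gamma$ has no local maximum.
\end{defn}

The theorem we prove is the main result of \cite{S2}.

\begin{thm}[Savin]\label{T1}
Let $u:B_1\subset\R^n\to\R^m$ be a viscosity solution and $l(x)=b+Ax$. If
$$|u-l|\le\eps\le\eps_0\quad\mbox{in}\quad B_1,$$
then $u\in C^2(B_{1/2})$ and, for every $\alpha\in(0,1)$,
$$\|D^2u\|_{C^\alpha(B_{1/2})}\le C\eps.$$
The constants $\eps_0>0$ and $C$ depend only on $n$, $m$ and $|A|$.
\end{thm}

The proof in \cite{S2} starts from the weak Harnack inequality of \cite{S1}, a Krylov--Safonov estimate for equations which hold only for test functions with bounded derivatives. From it one derives a Harnack inequality for vector valued maps, then compactness, harmonicity of the blow-up limits, and $C^{1,\alpha}$ regularity. These steps are then repeated around quadratic polynomials to reach $C^{2,\alpha}$.

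We replace all of this by one inequality, Proposition \ref{p1} below. For $A=0$ it reads
\be\label{key}
\Big|u(0)-\int u\,\rho\,dx\Big|\le C\eps^{6/5},
\ee
where $\rho$ is a fixed radial mollifier. It is proved at a single scale, from the mean value inequality for subharmonic functions and the change of variables formula for smooth maps. Since $6/5>1$, the Taylor polynomials of the mollifications of $u$ then approximate $u$ to an order higher than two. Beyond such classical facts we quote only Campanato's description of H\"older spaces and, once $u$ is known to be $C^{2,1/10}$, the linear Schauder estimate.

Parts of Savin's scheme have been simplified in other settings. For varifolds, De Philippis, Gasparetto and Schulze \cite{DGS} obtain the Harnack inequality from a weighted monotonicity formula, a tool which viscosity solutions lack. In codimension one, Salib \cite{Sal} keeps the Harnack inequality and removes the compactness argument. Dimler \cite{D} shows that the components of a Lipschitz viscosity solution satisfy Pucci inequalities, but his proof uses Theorem \ref{T1}.

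The ingredients of our argument have the following sources. The use of a convex function of $z-l(x)$ to penalize tilted planes is taken from \cite{S2}. Sliding paraboloids and estimating a Jacobian is the Alexandrov--Bakelman--Pucci method, in the form of \cite{Ca,S1}; see \cite{San} for a version in higher codimension. Harmonic approximation by means of subharmonic envelopes goes back to the work of Caffarelli and C\'ordoba \cite{CC} on minimizing boundaries. To mollify a Monge--Amp\`ere inequality we write it as a family of linear ones, following Gaveau \cite{G} and \cite{EGZ}. The final iteration is of Campanato type. What we add is the observation that here the Jacobian is bounded below by a constant close to $1$, so that the method gives \eqref{key} directly and no covering argument is needed.

\section{Proof of Theorem \ref{T1}}

We write $X=(x,z)\in\R^n\times\R^m$, and $B_r$ is always a ball in $\R^n$. The operator norm of a matrix is $|\cdot|$. For a symmetric matrix $N$, we let $\|N\|$ be the sum of the absolute values of its eigenvalues. A function $\varphi$ touches $w$ from above at a point if $\varphi\ge w$ nearby, with equality at that point. We fix a radial function $\rho\in C_c^\infty(B_{1/4})$ with $\rho\ge0$ and $\int\rho=1$.

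For an $m\times n$ matrix $A$ we set
$$T_A:=(I+A^TA)^{-1/2},\qquad\mbox{so that}\qquad |T_A|\le1,\quad |T_A^{-1}\xi|=|(\xi,A\xi)|.$$

Viscosity solutions are invariant under the rescalings $u\mapsto r^{-1}u(x_0+rx)$. Apart from this, the definition enters only as follows. If $H\in C^2$, $H|_\Gamma$ has a local maximum at $X_0$, and $\nabla H(X_0)\ne0$, then
\be\label{MP}
\triangle_LH(X_0)\le0\quad\mbox{for some $n$-dimensional subspace $L$.}
\ee
Otherwise $H$ would be a comparison function near $X_0$, by continuity.

\begin{lem}\label{l1}
Let $u$ be a viscosity solution, let $l(x)=b+Ax$ be any affine map, and let $T=T_A$. Then $w(x):=|(u-l)(Tx)|^2$ has the following property:
\be\label{P}
\begin{gathered}
\mbox{if $\varphi\in C^2$ touches $w$ from above at $x_0$,}\\
\mbox{and $N:=D^2\varphi(x_0)$ satisfies $\|N\|\le1$, then $\tr N\ge-\|N\|^2$.}
\end{gathered}
\ee
\end{lem}

\begin{proof}
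If $w(x_0)=0$ then $\varphi$ has a local minimum at $x_0$ and $N\ge0$. Otherwise we apply \eqref{MP} at $X_0=(Tx_0,u(Tx_0))$ to
$$H(x,z):=|z-l(x)|^2-\varphi(T^{-1}x).$$
Let $(\xi_i,\zeta_i)$, $1\le i\le n$, be an orthonormal basis of $L$. Let $Y$ and $Z$ be the matrices with columns $T^{-1}\xi_i$ and $\zeta_i-A\xi_i$, and put $s:=(\tr Z^TZ)^{1/2}$. Then \eqref{MP} says that
$$2s^2\le\tr(NYY^T).$$
For each unit vector $\omega\in\R^n$,
$$\sum_i\omega_i(\xi_i,\zeta_i)=(TY\omega,ATY\omega)+(0,Z\omega)$$
is a unit vector. The first term on the right has length $|Y\omega|$ and the second has length at most $s$. Hence the singular values of the square matrix $Y$ are within $s$ of $1$, and $|YY^T-I|\le2s+s^2$. Since $\|N\|\le1$,
$$\tr N\ge2s^2-(2s+s^2)\|N\|\ge s^2-2s\|N\|\ge-\|N\|^2.$$
\end{proof}

The next lemma is the main step. It concerns only scalar functions.

\begin{lem}[Mean value inequality]\label{l2}
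If $w\in C(B_1)$ satisfies \eqref{P} and $0\le w\le\eps$, then
$$w(0)\le\int w\rho\,dx+C\eps^{6/5},\qquad C=C(n).$$
\end{lem}

\begin{proof}
We may assume that $\eps$ is small depending on $n$, since otherwise the bound $w(0)\le\eps$ is enough. Set $a:=\eps^{3/5}$ and consider the convex Lipschitz function
$$\psi(x):=\max_{|y|\le3/4}\Big\{x\cdot y-\frac{|y|^2}2+\frac{w(y)}a\Big\}=\frac{|x|^2}2+\max_{|y|\le3/4}\Big\{\frac{w(y)}a-\frac{|x-y|^2}2\Big\}.$$
Let $x\in B_{1/2}$ and let $y$ be a maximizer. Comparison with the competitor $x$ gives $|x-y|^2\le2\eps/a=2\eps^{2/5}$, and in particular $|y|<3/4$. Moreover $y$ is a subgradient of $\psi$ at $x$. Thus for a.e.\ $x\in B_{1/2}$ we have $y=\nabla\psi(x)$ and
\be\label{a1}
|\nabla\psi(x)-x|\le2\eps^{1/5},\qquad \psi(x)\le\frac{|x|^2}2+\frac{w(\nabla\psi(x))}a.
\ee

{\it Step 1.} Let $\lambda:=(1+9na)^{-1}$. We claim that for every constant symmetric matrix $M>0$ with $\det M=1$,
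\be\label{a2}
\tr(MD^2\psi)\ge n\lambda\quad\mbox{in $B_{1/2}$, in the sense of distributions.}
\ee
Suppose that a quadratic polynomial $P$ with Hessian $Q>0$ touches $\psi$ from above at $x_0\in B_{1/2}$, and let $y_0$ be a maximizer for $x_0$. For $(x,y)$ near $(x_0,y_0)$,
$$w(y)\le a\Big(P(x)-x\cdot y+\frac{|y|^2}2\Big),$$
with equality at $(x_0,y_0)$. We substitute $x=x_0+Q^{-1}(y-y_0)$ and find that $w$ is touched from above at $y_0$ by a polynomial with Hessian $a(I-Q^{-1})$. It is then also touched by one with the larger Hessian $N=a(I-\theta Q^{-1})$, where $\theta\in(0,1]$ is defined by
$$\theta\tr Q^{-1}=\min\{\tr Q^{-1},2n\}.$$
Now $\|N\|\le3na\le1$, and \eqref{P} gives $\theta\tr Q^{-1}\le n+9n^2a<2n$. So $\theta=1$ and $\tr Q^{-1}\le n/\lambda$. By the arithmetic-geometric mean inequality, used twice,
$$\frac{\tr(MQ)}n\ge(\det Q)^{1/n}\ge\frac n{\tr Q^{-1}}\ge\lambda.$$
If $\varphi\in C^2$ touches $\psi$ from above at $x_0$, then $D^2\varphi(x_0)\ge0$ by convexity of $\psi$, so we can take $Q=D^2\varphi(x_0)+\sigma I$ and let $\sigma\downarrow0$. Hence $\tr(MD^2\psi)\ge n\lambda$ in the viscosity sense. After a linear change of variables, this says that $\psi$ minus a quadratic polynomial is subharmonic in the viscosity sense. Such a function lies below its harmonic replacement in every ball, so it is subharmonic in the usual sense, and \eqref{a2} follows.

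\smallskip

{\it Step 2.} We show that for every continuous $F\ge0$ with compact support,
\be\label{a3}
\int_{B_{1/4}}F(\nabla\psi)\,dx\le\lambda^{-n}\int_{\R^n}F\,dx.
\ee
The mollifications $\psi_\tau$ of $\psi$ are convex, and for small $\tau$ they satisfy \eqref{a2} pointwise in $B_{1/4}$, for all $M$. The infimum over $M$ of $\tr(MD^2\psi_\tau)$ is $n(\det D^2\psi_\tau)^{1/n}$. Thus $\det D^2\psi_\tau\ge\lambda^n$ in $B_{1/4}$, and $\nabla\psi_\tau$ is injective there by strict convexity. The change of variables formula gives \eqref{a3} for $\psi_\tau$. Since $\nabla\psi_\tau\to\nabla\psi$ a.e., it holds for $\psi$ by dominated convergence.

\smallskip

{\it Step 3.} By \eqref{a2} with $M=I$, the function $\psi-\lambda|x|^2/2$ is subharmonic. Using the second inequality in \eqref{a1} and $1-\lambda\le Ca$, we get
$$w(0)\le a\psi(0)\le a\int\Big(\psi-\lambda\frac{|x|^2}2\Big)\rho\,dx\le\int w(\nabla\psi)\,\rho\,dx+Ca^2.$$
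The first inequality in \eqref{a1} gives $\rho(x)\le\rho(\nabla\psi(x))+C\eps^{1/5}$. Therefore, by \eqref{a3} with $F=w\rho$,
$$\int w(\nabla\psi)\,\rho\,dx\le\int_{B_{1/4}}(w\rho)(\nabla\psi)\,dx+C\eps^{6/5}\le\int w\rho\,dx+Ca\eps+C\eps^{6/5}.$$
As $a\eps\le a^2=\eps^{6/5}$, the lemma is proved.
\end{proof}

\begin{prop}[Mean value property]\label{p1}
Let $u$ be a viscosity solution with $|u-l|\le\eps r$ in $B_r(x_0)$, where $l(x)=b+Ax$ and $\eps\le1$. Then
$$\Big|u(x_0)-\int u(x_0+rT_Ay)\,\rho(y)\,dy\Big|\le C\eps^{6/5}r,\qquad C=C(n).$$
\end{prop}

\begin{proof}
We may take $x_0=0$ and $r=1$. Let $v(y):=(u-l)(T_Ay)$ and let $e\in\R^m$ be a unit vector. By Lemma \ref{l1} for the affine map $l-e$, the function
$$w:=|v+e|^2-(1-\eps)^2$$
satisfies \eqref{P} in $B_1$, and $0\le w\le4\eps$. Lemma \ref{l2} yields
$$2e\cdot v(0)+|v(0)|^2\le\int(2e\cdot v+|v|^2)\,\rho\,dy+C\eps^{6/5}.$$
Since $|v|^2\le\eps^2$ and $e$ is arbitrary, $|v(0)-\int v\rho|\le C\eps^{6/5}$. This is the assertion, because $\rho$ is even and so $\int l(T_Ay)\rho(y)\,dy=l(0)$.
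\end{proof}

\subsection{Iteration}
From now on constants depend only on $n$, $m$ and $|A|$. We fix
$$\beta:=\frac{11}{12},\qquad\gamma:=\frac1{10},\qquad\mbox{so that}\qquad1+\frac65\beta=2+\gamma.$$

\begin{lem}\label{l3}
There are $\eta\in(0,1/4]$ and $\eps_1>0$ with the following property. Let $u$ be a viscosity solution with $|u-l|\le\eps\le\eps_1$ in $B_1$, where $l(x)=b+Ax$. Then for each $k\ge0$ there are polynomials $l_k$ and $q_k$, of degree at most $1$ and $2$ respectively, such that $|Dl_k-A|\le1-2^{-k}$ and
$$|u-l_k|\le\eps r^{1+\beta},\qquad|u-q_k|\le\eps r^{2+\gamma}\qquad\mbox{in}\quad B_r,\quad r=\eta^k.$$
\end{lem}

\begin{proof}
We start with $l_0=q_0=l$ and argue by induction. The constants $C$ below do not depend on $k$, $\eta$ or $\eps$. Given $l_k$ and $q_k$, set
$$h(x):=\int u\Big(x+\frac r2\,T_{Dl_k}\,y\Big)\rho(y)\,dy,\qquad x\in B_{r/2}.$$
Proposition \ref{p1} applies in each ball $B_{r/2}(x)\subset B_r$, with $2\eps r^\beta$ in place of $\eps$, and gives
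$$|u-h|\le C(\eps r^\beta)^{6/5}r=C\eps^{6/5}r^{2+\gamma}\quad\mbox{in}\quad B_{r/2}.$$
On the other hand $h=u*K$, where $K$ is a smooth kernel of unit mass supported in $B_{r/8}$. Since $|Dl_k|\le|A|+1$, we have $\int|D^jK|\le Cr^{-j}$ for $j\le3$. Hence, in $B_{r/2}$,
\begin{align*}
|Dh-Dl_k|&=|(u-l_k)*DK|\le C\eps r^\beta,\\
|D^2h|&=|(u-l_k)*D^2K|\le C\eps r^{\beta-1},\\
|D^3h|&=|(u-q_k)*D^3K|\le C\eps r^{\gamma-1}.
\end{align*}
Let $l_{k+1}$ and $q_{k+1}$ be the Taylor polynomials of $h$ at $0$ of order $1$ and $2$. Then $|Dl_{k+1}-Dl_k|\le C\eps r^\beta\le C\eps\,2^{-k}$, and in $B_{\eta r}$
$$|u-l_{k+1}|\le C(\eps^{1/5}+\eta^2)\,\eps r^{1+\beta},\qquad|u-q_{k+1}|\le C(\eps^{1/5}+\eta^3)\,\eps r^{2+\gamma}.$$
The induction closes if we first choose $\eta$ so that $2C\eta^2\le\eta^{1+\beta}$ and $2C\eta^3\le\eta^{2+\gamma}$, and then $\eps_1\le1/2$ so that $2C\eps_1^{1/5}\le\eta^{2+\gamma}$.
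\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We recall Campanato's theorem \cite{C}. Suppose that $|f|\le\Lambda$ in $B_1$, and that on each ball $B_r(x_0)$ with $x_0\in B_{7/8}$ and $r\le1/8$ the function $f$ is within $\Lambda r^{2+\gamma}$ of a polynomial of degree at most $2$. Then $\|f\|_{C^{2,\gamma}(B_{3/4})}\le C\Lambda$.

Let $\eps_0:=\eps_1/8$. By Lemma \ref{l3} for the maps $8u(x_0+x/8)$, these hypotheses hold for $f=u-l$ with $\Lambda=C\eps$. Therefore
$$\|u-l\|_{C^{2,\gamma}(B_{3/4})}\le C\eps,$$
which is the theorem for $\alpha\le1/10$.

To obtain the other exponents we check that $u$ solves \eqref{MS}. Let $\bar l$ be the tangent affine map of $u$ at $x_0\in B_{3/4}$, let $T=T_{Du(x_0)}$, and let $e\in\R^m$. The $C^2$ function $w(x)=|(u-\bar l)(Tx)+te|^2$ has Hessian $2t\,T\,D^2(e\cdot u)(x_0)\,T$ at $T^{-1}x_0$. Lemma \ref{l1} with $\varphi=w$ gives
$$2t\,\tr\big(T^2D^2(e\cdot u)(x_0)\big)\ge-O(t^2)$$
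for small $t$ of either sign. So the trace vanishes, and this is \eqref{MS} at $x_0$.

Each component of $u-l$ now solves in $B_{3/4}$ a linear uniformly elliptic equation, whose coefficients $g^{ij}(Du)$ are bounded in $C^{1,\gamma}$. The interior Schauder estimate \cite[Chapter 6]{GT} gives
$$\|u-l\|_{C^{3,\gamma}(B_{1/2})}\le C\|u-l\|_{L^\infty(B_{3/4})}\le C\eps,$$
and the conclusion follows for all $\alpha\in(0,1)$.
\end{proof}

\begin{rem}
It is noted in \cite{S2} that $u$ need only be continuous a.e., if the viscosity condition is imposed on the closure $\overline\Gamma$ of the graph. The proof above covers this case too. In Lemma \ref{l1} one takes
$$w(x):=\max\{|z-l(Tx)|^2:(Tx,z)\in\overline\Gamma\},$$
which is upper semicontinuous, satisfies $w\ge|(u-l)(Tx)|^2$, and agrees with this function a.e. Lemma \ref{l2} remains valid for upper semicontinuous $w$, since \eqref{a3} passes to decreasing limits. The rest is unchanged.
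\end{rem}

\end{document}
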